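\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\ep}{\varepsilon}
\newcommand{\ha}{\hat a}
\newcommand{\hb}{\hat b}

\title{\textbf{A Short Analysis of Tatonnement in Ongoing Markets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\setlength{\parskip}{.1in}\setlength{\parindent}{0in}
\noindent This paper gives a short proof of the theorem of Cheung, Cole and
Rastogi~\cite{CCR12} that asynchronous tatonnement converges quickly in Ongoing
Fisher Markets of complementary goods. The same proof gives their extension to
markets with both complements and substitutes. The update rule, the permitted
parameter ranges and the time bound are all unchanged.

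The proof writes an asynchronous update as an average of synchronous ones, and
adds to each price a multiple of its warehouse stock so that the effect of trade
nearly cancels. The triangle inequality can then replace the amortized analysis
of misspending.
\end{abstract}

\section{Introduction}

This paper revisits the question of why sellers who observe only their own sales,
and who revise their prices at times of their own choosing, should bring a market
to equilibrium. Cole and Fleischer~\cite{CF08} introduced the Ongoing Market in
order to study this question, and answered it for a class of markets of
substitutes. Cheung, Cole and Rastogi~\cite{CCR12} showed that convergence remains
fast when there are complements, provided the elasticities are suitably bounded.

Two features make the process hard to analyze. Each seller reacts to a demand that
the other sellers were altering while it was being measured. Also, past imbalances
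accumulate in warehouses and feed back into the prices. Our aim is to show that
both features can be handled in a few lines.

\subsection{The Market Problem}

{\bf The Ongoing Fisher Market}~\cite{CF08,CCR12}~
There are $n$ goods, each with its own seller. Time is continuous and is measured
in days. Good $i$ arrives at rate $w_i$. The buyers receive money at fixed rates,
totalling $M$ per day, and spend all of it on their most preferred baskets. At
prices $p$ this creates demand for good $i$ at rate $x_i=x_i(p)$, and spending at
rate $s_i=p_ix_i$. As the definitions of elasticity require, demands are positive
and differentiable. We write $p^*$ for the (positive) equilibrium prices, so that
$x_i(p^*)=w_i$.

Seller $i$ keeps a stock $v_i\in[0,\chi_i]$ in a warehouse of capacity
$\chi_i=rw_i$; as in~\cite{CCR12}, $r$ is the same for all goods. The stock changes
at rate $w_i-x_i$. Its ideal level is $\chi_i/2$, and $v_i^e=v_i-\chi_i/2$ is the
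\emph{warehouse excess}.

The initial prices are posted at time $0$. Successive postings by any one seller
are at most a day apart, and there are finitely many in any bounded period. The
schedule is otherwise arbitrary.

\smallskip\noindent{\bf Warehouse limits}~
The convergence analysis in~\cite{CCR12} takes $v_i\in[0,\chi_i]$ as given. A
separate result there (Theorem~2) concerns when the limits are never reached. We
neither use nor reprove that result. Instead we allow the limits to be reached: a
full warehouse discards any surplus, and at an empty one the excess demand is
recorded but not served. The runs in which this never happens are exactly the runs
considered in~\cite{CCR12}.

\subsection{Our Contribution}

We prove both convergence theorems of~\cite{CCR12} by one self-contained argument.
Like the original, it has two phases. Phase~1 brings the prices near equilibrium by
enclosing them in a shrinking box. The main simplification is in Phase~2, which
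rests on three observations.
\begin{enumerate}
\item Near equilibrium, a synchronous tatonnement step contracts the $\ell_1$
distance to $p^*$. This follows from a column sum of its Jacobian.
\item Apart from its warehouse term, an asynchronous update is an average of the
old price and of the synchronous steps that could have been taken since the
previous update. So the change it makes to $|p_i-p_i^*|$ is bounded by an integral
over that period. Each seller's periods tile the time axis, and hence the schedule
disappears when these bounds are added.
\item Excess demand raises a price and lowers the corresponding stock in nearly
fixed proportion. So a suitable sum of the two is nearly unaffected by trade, and
the warehouse term of the update rule damps this sum.
\end{enumerate}
The resulting potential is a sum of two absolute values per good. It involves no
demands, and it is examined only when that good's price is updated. In particular,
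we never have to account for the effect of one seller's update on another seller's
potential.

\subsection{Roadmap}

Section~\ref{sec:prelim} gives the update rule and the elasticities.
Section~\ref{sec:results} states the theorems and relates the proof to earlier work.
Section~\ref{sec:comp} contains the proof for complementary goods, and
Section~\ref{sec:mixed} checks that it applies to mixed markets.

\section{Preliminaries}\label{sec:prelim}

The rule and the definitions in this section are those of~\cite{CCR12}. Let
$\lambda,\kappa>0$. Suppose that seller $i$ updates at time $t$, having last posted
a price at time $\tau=t-h$, where $0<h\le1$. Let $\bar x_i$ be the average of $x_i$
over $[\tau,t)$. The update is
\begin{equation}\label{eq:rule}
p_i\leftarrow p_i\left(1+\lambda h\min\left\{1,\;
\frac{\bar x_i-w_i-\kappa v_i^e(t)}{w_i}\right\}\right).
\end{equation}
We set $\delta=\kappa r/2$, so that $\kappa|v_i^e|\le\delta w_i$ at all times.

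\begin{definition}
Prices $p$ are \emph{$f$-bounded} if $1/f\le p_i/p_i^*\le f$ for every $i$.
\end{definition}

\begin{definition}
Let $J_{ij}=\partial\ln x_i/\partial\ln p_j$. The \emph{price elasticity} of good
$i$ is $-J_{ii}$, and its \emph{Adverse Market Elasticity} is
$-J_{ii}-\sum_{j\ne i}|J_{ij}|$. The \emph{income elasticity} of a buyer's demand
for a good is the derivative of the logarithm of that demand with respect to the
logarithm of the buyer's budget. We write $\alpha$ for the infimum of the price
elasticities and $\gamma$ for the supremum of the income elasticities.
\end{definition}

The goods are \emph{complementary} if $J_{ij}\le0$ whenever $i\neq j$. In any
market, let
\[
C_i=\sum_{j\ne i}\max\left\{0,-\frac{\partial s_j}{\partial p_i}\right\}
\]
be the rate at which a rise in $p_i$ draws money away from the complements of good
$i$. Since $\sum_js_j=M$ at all prices,
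\begin{equation}\label{eq:budget}
\sum_j\frac{\partial s_j}{\partial p_i}=0.
\qquad\text{Also,}\qquad
\frac{\partial s_i}{\partial p_i}=x_i(1+J_{ii}).
\end{equation}

\section{The Results}\label{sec:results}

\subsection{Markets with Complementary Goods}

Here $\beta=2\alpha-\gamma$, and the parameters are required to satisfy
\begin{gather}
\kappa\le\frac2r\min\left\{\frac{\beta}{4\gamma+\beta},\;
\frac{1}{2(8+4\gamma/\beta)}\ln\frac1{2(1-\alpha)}\right\},\label{eq:k1}\\
\frac{24}r\le\lambda\le\min\left\{\frac37,\;\frac37\ln\frac1{2(1-\alpha)},\;
\sqrt{\frac{\kappa r}{32}}\right\}.\label{eq:l1}
\end{gather}

\begin{theorem}[{\cite[Theorem 1]{CCR12}}]\label{th:comp}
Consider a market of complementary goods with $\beta>0$, in which
\eqref{eq:k1} and~\eqref{eq:l1} hold. If the prices are $f$-bounded during the
first day, then for each $\eta>0$ they are $(1+\eta)$-bounded at all times after
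\begin{equation}\label{eq:time}
O\left(\frac1\lambda\ln f+\frac1{\lambda\beta}\ln\frac1\delta
+\frac1\kappa\ln\frac{M}{\eta\min_iw_ip_i^*}\right)
\end{equation}
days.
\end{theorem}

The implied constant is absolute, and for $\eta\ge0.3$ the last term is omitted.
The proof also shows that the stocks converge to their ideal levels. The standard
example is a market of buyers with CES utilities whose parameters lie in
$[\rho,0]$ for some $\rho>-1$. There $\gamma=1$ and
$\alpha\ge1/(1-\rho)>\frac12$; see~\cite{CCR12}.

\subsection{Markets with Mixtures of Substitutes and Complements}

Now $\beta$ denotes a lower bound on the Adverse Market Elasticities, and $E\ge1$
an upper bound on the price elasticities. Assumption~1 of~\cite{CCR12} bounds by
$\alpha'x_i|\Delta p_i|$ the change that a price change $\Delta p_i$ causes in the
spending on the complements of good $i$. We need only its limit as
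$\Delta p_i\to0$.

\begin{assumption}\label{ass}
For some $\alpha'<\frac12$, we have $C_i\le\alpha'x_i$ for all goods and prices.
\end{assumption}

The requirements on the parameters become
\begin{gather}
\kappa\le\frac2r\min\left\{\frac{\beta}{\beta+4(2E-\beta)},\;
\frac{(1-2\alpha')\beta}{8\alpha'(2E-\beta)+4\beta}\right\},\label{eq:k2}\\
\frac{24}r\le\lambda\le\min\left\{\frac1{8E+4\alpha'-6},\;
\sqrt{\frac{\kappa r}{32}}\right\}.\label{eq:l2}
\end{gather}

\begin{theorem}[{\cite[Theorem 3]{CCR12}}]\label{th:mixed}
Consider a market with $\beta>0$, in which Assumption~\ref{ass}, \eqref{eq:k2}
and~\eqref{eq:l2} hold. If the prices are $f$-bounded during the first day, then
the conclusion of Theorem~\ref{th:comp} holds.
\end{theorem}

\subsection{Comparison to Prior Work}

The proof in~\cite{CCR12}, which builds on~\cite{CFR10}, analyzes Phase~2 with the
potential
\[
\sum_ip_i\Big[\operatorname{span}\{\bar x_i,x_i,\widetilde w_i\}
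-c_1\lambda(t-\tau_i)|\bar x_i-\widetilde w_i|+c_2|\widetilde w_i-w_i|\Big].
\]
Here $\widetilde w_i=w_i+\kappa v_i^e$, $\tau_i$ is the time of the last update to
$p_i$, and the span is the maximum minus the minimum. One case analysis bounds the
derivative of this potential between updates. A second bounds its jump at an
update, and is followed by estimates of the spending moved by a finite price
change, made separately for the two kinds of market. Lemmas~\ref{lem:contract}
and~\ref{lem:stocks} below replace all of these steps.

Cheung and Cole later analyzed asynchronous tatonnement in CES markets, for a wider
range of CES parameters, first with warehouses~\cite{CC14} and then more simply
without them~\cite{CC18}. These analyses are also amortized. They rely on the
equivalence of tatonnement with gradient descent in such markets~\cite{CCD13},
which is not among the hypotheses here.

Several of our ingredients are borrowed. The two phases come
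from~\cite{CF08,CCR12}. So does the idea behind Lemma~\ref{lem:prices}: extreme
prices move inward, and by monotonicity no other price overtakes them.
In~\cite{CCR12} this is worked out for the one-time market and outlined for the
ongoing one; we treat the ongoing market directly. Maximum norms have been used for
price dynamics since~\cite{ABH59} (see also~\cite{DRS16}), and shrinking boxes are
the usual tool for asynchronous iterations~\cite{BT89}. The column sum in
Lemma~\ref{lem:contract} is an infinitesimal form of the accounting of spending
in~\cite{CCR12}. That paper also uses the link between price changes and stock
changes, in order to bound warehouse sizes. Making a nearly conserved quantity into
a coordinate is standard for systems with two time scales~\cite{KKO86}. What we add
is the averaging argument, and its combination with this coordinate in
Lemma~\ref{lem:stocks}.

\section{The Analysis for Complementary Goods}\label{sec:comp}

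We choose the unit of each good so that $w_i=1$. This affects neither the
hypotheses nor the conclusions. Then $|v_i^e|\le r/2$ and $\sum_ip_i^*=M$. Let
$q_i=\ln(p_i/p_i^*)$, so that $p$ is $f$-bounded exactly when
$\|q\|_\infty\le\ln f$.

\subsection{Condition Summary}

All we use about the market is that, for some $\beta>0$, $E\ge1$, $\Gamma$ and
$\alpha'$, and for all goods and prices,
\begin{equation}\label{eq:M}
-J_{ii}\le E,\qquad J_{ii}+\sum_{j\ne i}|J_{ij}|\le-\beta,\qquad
\sum_j|J_{ij}|\le\Gamma,\qquad C_i\le\alpha'x_i. \tag{M}
\end{equation}
All we use about the parameters is that, with $\ep:=\delta(1+4\Gamma/\beta)$,
\begin{equation}\label{eq:P}
\ep\le1,\qquad 2\alpha'(1+\ep)\le1-2\delta,\qquad
\lambda r\ge24,\qquad \lambda E\le\tfrac14. \tag{P}
\end{equation}

Scaling all prices leaves the total spending unchanged, so
$\sum_is_i(1+\sum_jJ_{ij})=0$. By~\eqref{eq:M} each $\sum_jJ_{ij}$ lies in
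$[-\Gamma,-\beta]$, and hence $\beta\le1\le\Gamma$. Therefore $\ep\le1$ implies
$\delta\le\frac15$ and $\delta\le\beta/4$. The condition $\lambda r\ge24$ can be
rewritten as $12\kappa\le\lambda\delta$; in particular $\kappa\le\frac1{240}$.

\begin{lemma}\label{lem:cond}
Under the hypotheses of Theorem~\ref{th:comp}, \eqref{eq:M} and~\eqref{eq:P} hold
with $E=1$, $\Gamma=\gamma$ and $\alpha'=1-\alpha$.
\end{lemma}

\begin{proof}
For complementary goods, \eqref{eq:budget} gives $C_i=x_i(1+J_{ii})$. Hence
$-J_{ii}\le1$ and $C_i\le(1-\alpha)x_i$. Multiplying all prices by a factor has the
same effect as dividing all budgets by it, so
$\sum_j|J_{ij}|=-\sum_jJ_{ij}\le\gamma$. Thus
$J_{ii}+\sum_{j\ne i}|J_{ij}|\le2J_{ii}+\gamma\le-\beta$. This proves~\eqref{eq:M}.

The two bounds in~\eqref{eq:k1} say that $\ep\le1$ and
$2\alpha'\le e^{-14\delta-2\ep}$. So
$2\alpha'(1+\ep)\le1/(1+14\delta)\le1-2\delta$. Finally, \eqref{eq:l1} gives
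$\lambda r\ge24$ and $\lambda\le\sqrt\delta/4\le\frac18$.
\end{proof}

In the rest of this section we assume only \eqref{eq:M} and~\eqref{eq:P}.

\subsection{Phase 1}

Regard $\ln x_i+Eq_i$ and $\ln x_i$ as functions of $q$. Both vanish at $q=0$, and
by~\eqref{eq:M} their gradients have $\ell_1$ norm at most $E-\beta$ and $\Gamma$,
respectively. Hence
\begin{equation}\label{eq:demand}
|\ln x_i+Eq_i|\le(E-\beta)\|q\|_\infty,\qquad|\ln x_i|\le\Gamma\|q\|_\infty.
\end{equation}
The next lemma says that small warehouse excesses lead to accurate prices. We will
apply it twice, once before Phase~2 and once after.

\begin{lemma}\label{lem:prices}
Let $0<d\le\delta$. Suppose that the prices are $f$-bounded during $[T,T+1)$, and
that $\kappa|v_i^e|\le d$ for all $i$ from time $T$ on. Then
$\|q\|_\infty\le\frac{1.04\,d}{\beta(1-d)}$ from time $T+D(f,d)$ on, where
\[
D(f,d)=2+\frac4\lambda\ln f+\frac4{\lambda\beta}\ln\frac{25}d .
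\]
\end{lemma}

\begin{proof}
Define positive decreasing functions $y$ and $R$ on the real line by
\[
y'=-\frac{\lambda\beta}4\min\{1,y\},\qquad y(T+1)=1+\beta\ln f,\qquad
\beta R=y+\ln\frac1{1-d}.
\]
We claim that every price in force at or after time $T$ satisfies $|q_i|\le R(t)$,
where $t$ is the time it was posted. The lemma follows, since $y$ reaches $d/25$ at
time $T+D(f,d)-1$, no price is more than a day old, and
$\ln\frac1{1-d}\le\frac d{1-d}$.

For $t<T+1$ the claim holds because $R(t)\ge\ln f$. We continue by induction on the
posting time. Consider an update to $p_i$ at time $t\ge T+1$, the previous posting
being at $\tau=t-h\ge T$. During $[\tau,t)$ the induction hypothesis gives
$|q_i|\le R(\tau)$ and $\|q\|_\infty\le R(\tau-1)$. Put $A=e^{(E-\beta)R(\tau-1)}$.
By~\eqref{eq:demand}, $A^{-1}e^{-Eq_i}\le\bar x_i\le Ae^{-Eq_i}$. So the new value
of $q_i$ lies between $H_-(q_i)$ and $H_+(q_i)$, where
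\[
H_\pm(z)=z+\ln\Big(1+\lambda h\min\big\{1,\;A^{\pm1}e^{-Ez}-1\pm d\big\}\Big).
\]
Both functions are increasing: where the minimum is less than $1$ we have
$A^{\pm1}e^{-Ez}\le2.2$, so the derivative is at least
$1-2.2\lambda E/(1-1.2\lambda)>0$. It therefore suffices to bound $H_+(R(\tau))$
and $H_-(-R(\tau))$.

Let $m=\min\{1,y(\tau-1)\}$. From time $\tau-1$ on, $R$ falls at rate at most
$\lambda m/4$. Hence
\[
Ae^{-ER(\tau)}\le e^{-\beta R(\tau-1)+\lambda Em/4}\le(1-d)e^{-m/2}\le1-d-m/4,
\]
where the last step uses $1-e^{-m/2}\ge m/3$ and $d\le\frac15$. Likewise
$A^{-1}e^{ER(\tau)}\ge e^{m/2}/(1-d)\ge1+d+m/2$. Consequently
\begin{align*}
H_+(R(\tau))&\le R(\tau)-\lambda hm/4\le R(t),\\
H_-(-R(\tau))&\ge-R(\tau)+\ln(1+\lambda hm/2)\ge-R(\tau)+\lambda hm/4\ge-R(t).
\qedhere
\end{align*}
\end{proof}

Call the prices \emph{near} if $\Gamma\|q\|_\infty\le0.26\,\ep$. We have
$\frac{\Gamma\delta}{\beta(1-\delta)}=\frac{\ep-\delta}{4(1-\delta)}\le\frac\ep4$.
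So Lemma~\ref{lem:prices}, with $T=0$ and $d=\delta$, shows that the prices are near
at all times from $D(f,\delta)$ on. This ends Phase~1.

\subsection{Phase 2}

Since $e^{0.26}<1.3$, near prices are $1.3$-bounded, and by~\eqref{eq:demand} and
convexity they satisfy
\begin{equation}\label{eq:near}
|p_i-p_i^*|\le0.3\,p_i^*,\qquad|x_i-1|\le0.3\,\ep .
\end{equation}
Let $F_i(p)=p_i+\lambda(s_i-p_i)=p_i(1+\lambda(x_i-1))$. This is one step of
synchronous tatonnement without warehouses. Put $\sigma=0.35\lambda\ep$.

\begin{lemma}\label{lem:contract}
If $p$ is near, then $\|F(p)-p^*\|_1\le(1-\sigma-12\kappa)\|p-p^*\|_1$.
\end{lemma}

\begin{proof}
The near prices form a box, and $F(p^*)=p^*$. So it suffices to bound the $\ell_1$
norm of each column of the Jacobian of $F$ on this box. By~\eqref{eq:budget}, the
entries of column $i$ add up to $1-\lambda$, and its diagonal entry is
$1-\lambda+\lambda x_i(1+J_{ii})\ge1-1.3\lambda E>0$. Its negative entries
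therefore add up to $-\lambda C_i$, and its norm is $1-\lambda+2\lambda C_i$. Now
\[
2C_i\le2\alpha'x_i\le(1-2\delta)\frac{1+0.3\ep}{1+\ep}
\le(1-2\delta)(1-0.35\ep)\le1-0.35\ep-\delta,
\]
and $\lambda\delta\ge12\kappa$.
\end{proof}

\begin{lemma}\label{lem:stocks}
Let $\mu=\kappa/10$. If the prices are near from time $T$ on, then for all
$t\ge T+1$,
\[
\sum_ip_i^*|v_i^e(t)|\le rM\,e^{-\mu(t-T-1)}.
\]
\end{lemma}

\begin{proof}
Fix a good $i$, and describe its price and stock by
\[
a=p_i-p_i^*,\qquad b=a+\lambda p_i^*v_i^e,\qquad\text{with potential}\qquad
\phi_i=6|a|+7|b|.
\]
Consider successive postings at times $\tau\ge T$ and $t=\tau+h$. Below, $p_i$, $a$
and $b$ denote the values just after the first of them. The potentials just after
the two postings are $\phi_i(\tau)$ and $\phi_i(t)$. By~\eqref{eq:near} the cap of
$1$ in~\eqref{eq:rule} is not reached, so the new price is
\[
p_i+\lambda p_i\int_\tau^t(x_i-1)\,du-\lambda\kappa h\,p_iv_i^e(t).
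\]
We apply the two corrections to $p_i$ one after the other.

\medskip\noindent\textbf{Step 1: Trade.}
Add the integral term to the price, and advance the stock to time $t$. Call the
resulting coordinates $\ha$ and $\hb$. If no warehouse limit is reached, the stock
changes by $-\int_\tau^t(x_i-1)\,du$, and so
\[
\ha=(1-h)\,a+\int_\tau^t(F_i-p_i^*)\,du,\qquad
\hb=b+\lambda a\int_\tau^t(x_i-1)\,du,
\]
where $F_i$ and $x_i$ are evaluated at the prices in force at time $u$. Hence
\begin{equation}\label{eq:trade}
|\ha|\le(1-h)|a|+\int_\tau^t|F_i-p_i^*|\,du,\qquad 7|\hb|\le7|b|+6\sigma h|a|.
\end{equation}
Reaching a limit leaves $\ha$ unchanged and can only reduce $|\hb|$. Indeed,
discarding stock lowers $\hb$. But if the warehouse was full within the last day,
then $\lambda v_i^e(t)\ge\lambda(r/2-1)>1$, while $|\ha|\le p_i^*$, so $\hb$ is still
positive. The case of an empty warehouse is symmetric. Thus \eqref{eq:trade} always
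holds.

\medskip\noindent\textbf{Step 2: The warehouse term.}
The second correction subtracts $k(\hb-\ha)$ from both coordinates, where
$k=\kappa hp_i/p_i^*\in[0.7\kappa h,\,1.3\kappa h]$. So
\[
\phi_i(t)=6\,|(1+k)\ha-k\hb|+7\,|k\ha+(1-k)\hb|\le(6+13k)|\ha|+(7-k)|\hb|.
\]
Here $e^{\mu h}(7-k)\le7$ and $e^{\mu h}(6+13k)\le6e^{3\kappa h}\le6(1+4\kappa h)$.
Substituting~\eqref{eq:trade} gives
\[
e^{\mu h}\phi_i(t)\le\phi_i(\tau)
+6\int_\tau^t\Big[(1+4\kappa)|F_i-p_i^*|-(1-\sigma-4\kappa)|a|\Big]du.
\]
Multiply by $e^{\mu\tau}$, and note that
$(1-\kappa)e^{\mu u}\le e^{\mu\tau}\le e^{\mu u}$ for $u\in[\tau,t]$. We obtain
\begin{equation}\label{eq:step}
e^{\mu t}\phi_i(t)-e^{\mu\tau}\phi_i(\tau)\le6\int_\tau^te^{\mu u}g_i(p(u))\,du,
\end{equation}
where $g_i(p)=(1+4\kappa)|F_i(p)-p_i^*|-(1-\sigma-5\kappa)|p_i-p_i^*|$.

\medskip\noindent\textbf{Step 3: Summation.}
The functions $g_i$ do not depend on the schedule. At near prices,
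$\sum_ig_i\le0$ by Lemma~\ref{lem:contract}, and $g_i\le p_i^*$
by~\eqref{eq:near}.

Now fix any $t\ge T+1$. We may suppose that every seller updates at time $t$, as
this changes neither the earlier prices nor the stocks at time $t$. For each $i$
choose a posting time $\tau_i\in[T,T+1]$. Add up~\eqref{eq:step} over the periods
from $\tau_i$ to $t$, and then over $i$. The integrals over $[T+1,t]$ have a
nonpositive sum, so
\[
e^{\mu t}\sum_i\phi_i(t)\le e^{\mu(T+1)}\sum_i\big(\phi_i(\tau_i)+6p_i^*\big)
\le e^{\mu(T+1)}\,4\lambda rM.
\]
The last step uses $\phi_i(\tau_i)\le(3.9+3.5\lambda r)p_i^*$ and $\lambda r\ge24$.
Finally, $6|a|+7|b|\ge6|b-a|$ for all $a$ and $b$, so
$\phi_i(t)\ge6\lambda p_i^*|v_i^e(t)|$.
\end{proof}

\noindent{\bf Comment.}
The weight on $|b|$ must exceed the weight on $|a|$ for Step~2 to make progress.
Their ratio must also be small enough for Lemma~\ref{lem:contract} to pay for the
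drift of $b$ in Step~1. The ratio $7/6$ does both throughout the range~\eqref{eq:P}.

\begin{proof}[Proof of Theorem~\ref{th:comp}]
By Lemma~\ref{lem:cond}, \eqref{eq:M} and~\eqref{eq:P} hold. From time $D(f,\delta)$
on, the prices are near, and hence $1.3$-bounded. So we may assume that $\eta<0.3$.
By Lemma~\ref{lem:stocks}, $\kappa|v_i^e|\le\kappa r\eta/2=\delta\eta$ for all $i$
from time
\[
T=D(f,\delta)+1+\frac{10}\kappa\ln\frac{2M}{\eta\min_ip_i^*}
\]
on. Apply Lemma~\ref{lem:prices} again, now with $d=\delta\eta$. From time
$T+D(1.3,\delta\eta)$ on,
\[
\|q\|_\infty\le1.3\,\delta\eta/\beta\le\eta/3\le\ln(1+\eta).
\]
As $\delta\le\frac15$, $\kappa\le\lambda\beta$ and $M\ge\min_ip_i^*$, the time
$T+D(1.3,\delta\eta)$ is bounded by~\eqref{eq:time}.
\end{proof}

\section{Markets with Mixtures of Substitutes and Complements}\label{sec:mixed}

Complementarity was used only in Lemma~\ref{lem:cond}, so only \eqref{eq:M}
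and~\eqref{eq:P} need to be checked again.

\begin{proof}[Proof of Theorem~\ref{th:mixed}]
Take $\Gamma=2E-\beta$. Three of the inequalities in~\eqref{eq:M} are hypotheses,
and the remaining one follows from $\sum_j|J_{ij}|\le-2J_{ii}-\beta\le\Gamma$.

The two bounds in~\eqref{eq:k2} say that $\ep\le1$ and
$2\alpha'(1+\ep-\delta)\le1-4\delta$. As $2\alpha'<1$, the latter gives
$2\alpha'(1+\ep)\le1-2\delta$. From~\eqref{eq:l2} we get $\lambda r\ge24$ and
$\lambda\le\sqrt\delta/4\le\frac18$, so $\lambda E\le\frac14$ if $E\le2$. If $E>2$,
then \eqref{eq:l2} gives $\lambda E\le E/(8E-6)\le\frac14$. Thus \eqref{eq:P}
holds, and the proof of Theorem~\ref{th:comp} applies.
\end{proof}

\end{document}
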